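\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\gaD}{\gamma_{D}}
\newcommand{\gaN}{\gamma_{N}}
\DeclareMathOperator{\mor}{Mor}
\DeclareMathOperator{\mas}{Mas}
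\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\df}{def}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Morse and Maslov indices]{The Morse and Maslov indices for multidimensional Schr\"odinger operators with general boundary conditions and degenerate potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\Delta+V$ be a matrix Schr\"odinger operator on a star-shaped Lipschitz domain. We determine the difference between the Morse index of $L$ and the signed count of conjugate points obtained by shrinking the domain. The boundary condition may be any Lagrangian plane for which this count, a Maslov index, is defined. In particular, we settle the general Dirichlet-based case left open by Cox, Jones, Latushkin and Sukhtayev. If $V$ is analytic or quasianalytic near the center, no nondegeneracy assumption is needed: either both counts are infinite, or they differ by the negative index of one Hankel form minus the positive index of another. Quasianalyticity is sharp, since in every other Denjoy--Carleman class the Maslov index may fail to have a limit. For continuous potentials we give an explicit second-order formula, which contains a new boundary defect term and corrects the known formula for Robin conditions.
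\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

Sturm's oscillation theorem counts negative eigenvalues by counting conjugate points. Smale \cite{S65} extended it to Dirichlet problems in several variables, and Arnold \cite{A85} interpreted the count for systems as a Maslov index. Deng and Jones \cite{DJ11} combined these ideas. They contracted a star-shaped domain to its center and followed the Cauchy data of solutions, which form a path of Lagrangian planes. For boundary conditions other than Dirichlet, some eigenvalues may stay negative however small the domain becomes. The Morse and Maslov indices are then related through a correction term, and the purpose of this paper is to compute it.

The closest earlier work is that of Cox, Jones, Latushkin and Sukhtayev \cite{CJLS}, who allowed matrix potentials and Lipschitz domains. They treated Dirichlet-based conditions with a nonpositive boundary operator, and Neumann-based conditions under a nondegeneracy assumption on $V(0)$. They left open both the general Dirichlet-based case and the degenerate case. Another proof for the Dirichlet and Neumann problems is in \cite{LSS}. Cox, Jones and Marzuola \cite{CJM} and Latushkin and Sukhtaiev \cite{LS18} showed, for much more general deformations and boundary conditions, that the Maslov index is the difference of the Morse indices at the two ends of the path; see also \cite{BF98}. This leaves the Morse index on the small domain to be found. On an interval, Howard and Sukhtayev \cite{HS} found it for all separated boundary conditions, again under a nondegeneracy assumption.

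Let $\cH=H^{1/2}(\dOm)\times H^{-1/2}(\dOm)$, where all functions take values in $\bbR^N$, and equip $\cH$ with the symplectic form
\[
\omega\big((f_1,g_1),(f_2,g_2)\big)=\langle g_2,f_1\rangle-\langle g_1,f_2\rangle .
\]
Write $\gaD$ and $\gaN$ for the Dirichlet and weak Neumann traces. For $t\in(0,1]$ put $V_t(x)=t^2V(tx)$ and $\tr_tu=(\gaD u,t^{-1}\gaN u)$. Given a Lagrangian plane $\cG\subset\cH$, the problem on $t\Om$, rescaled to $\Om$ as in \cite{CJLS}, is described by the operator
\[
L_t=-\Delta+V_t,\qquad \dom(L_t)=\{u\in H^1(\Om):\Delta u\in L^2(\Om),\ \tr_tu\in\cG\}
\]
in $L^2(\Om)$. We compare the number $\mor(L_\cG)$ of negative eigenvalues of $L_\cG:=L_1$ with the Maslov index, relative to $\cG$, of the path
\[
\Upsilon(t)=\{\tr_tu: u\in H^1(\Om),\ -\Delta u+V_tu=0\}.
\]

\begin{hypothesis}\label{hyp}
We assume the following.
\begin{itemize}
\item[(i)] $\Om\subset\bbR^d$, $d\ge2$, is a bounded Lipschitz domain with $0\in\Om$ and $t\Om\subset\Om$ for $0<t\le1$.
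\item[(ii)] $V\in L^\infty(\Om)$ takes values in the real symmetric $N\times N$ matrices.
\item[(iii)] $\cG$ is Lagrangian, and $(\Upsilon(t),\cG)$ is a Fredholm pair for $0<t\le1$.
\end{itemize}
\end{hypothesis}

Part (iii) only asks that the Maslov index be defined. To make it explicit, give $X=H^{1/2}(\dOm)$ the norm $\|f\|=\min\{\|u\|_{H^1}:\gaD u=f\}$ and identify $H^{-1/2}(\dOm)$ with $X$ by the Riesz map. Lagrangian planes are then selfadjoint relations in $X$. Hence (see \cite[Section 14.1]{Sch})
\begin{equation}\label{rel}
\cG=\{(f,Gf+h):f\in\dom(G),\ h\in X_0^\perp\}
\end{equation}
for a closed subspace $X_0\subset X$ and a selfadjoint, possibly unbounded, operator $G$ in $X_0$. By Lemma \ref{lem:path}, (iii) is equivalent to
\begin{equation}\label{adm}
\Sp_{\rm ess}(G)\cap[1,\infty)=\emptyset .
\end{equation}
This holds for the \emph{Neumann-based} planes $\{(f,\Theta f)\}$ and the \emph{Dirichlet-based} planes $\{(\Theta'g,g)\}$ of \cite{DJ11,CJLS}, where $\Theta$ and $\Theta'$ are compact and selfadjoint. In the first case $G=\Theta$. In the second, $G$ is the inverse of $\Theta'$ on $X_0=\overline{\ran\Theta'}$, and it is bounded from above exactly when $\Theta'$ has finitely many positive eigenvalues. Condition \eqref{adm} also holds when $G=0$ and $X_0$ is arbitrary, which covers mixed and periodic problems.

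Suppose that $G$ is bounded from above. Let $\cQ=\{u\in H^1(\Om):\gaD u\in\dom(|G|^{1/2})\}$, and let $\fb(u,v)$ be the closed form of $G$ evaluated at $\gaD u,\gaD v$. The form of $L_t$ is
\begin{equation}\label{form}
\fl_t(u,v)=\langle\nabla u,\nabla v\rangle_{L^2}-t\,\fb(u,v)+\langle V_tu,v\rangle_{L^2},\qquad u,v\in\cQ .
\end{equation}
As far as the smoothness of $V$ permits, its Taylor coefficients at $t=0$ are
\[
\ft_0(u,v)=\langle\nabla u,\nabla v\rangle_{L^2},\qquad \ft_1=-\fb,\qquad \ft_{j+2}(u,v)=\langle V^{[j]}u,v\rangle_{L^2},
\]
where $V^{[j]}$ is the homogeneous part of degree $j$ of the Taylor series of $V$ at $0$.

\begin{definition}\label{def:chain}
For $k\ge1$ let $\cJ_k$ be the space of polynomials $u(z)=\sum_iu_iz^i$ with coefficients in $\cQ$ such that
\begin{equation}\label{chain}
\sum_{i=0}^n\ft_{n-i}(u_i,w)=0\quad\text{for all }w\in\cQ
\end{equation}
holds for $n=0,\dots,k-1$. Define the Hankel forms $\fh_n(u,v)=\sum_{i+j+l=n}\ft_l(u_i,v_j)$. With $n_\pm$ denoting the numbers of positive and negative squares, put
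\[
\alpha_k=n_-(\fh_{2k}|_{\cJ_k}),\qquad \beta_k=n_+(\fh_{2k-1}|_{\cJ_k}),\qquad \rho_k=\dim\{u_0:u\in\cJ_k\}.
\]
\end{definition}

These numbers depend only on $\Om$, $\cG$ and finitely many derivatives of $V$ at $0$, and Lemma \ref{lem:alpha} expresses $\alpha_k$ and $\beta_k$ through finite matrices. If $V$ is smooth near $0$, the three sequences are eventually constant (Lemma \ref{lem:stab}). We denote their limits by $\alpha$, $\beta$ and $\rho$.

A \emph{weight sequence} is a nondecreasing log-convex sequence $(M_n)_{n\ge0}$ with $M_0=1$. The associated Denjoy--Carleman class consists of the smooth functions whose derivatives of order $n$ are bounded by $c^{n+1}n!M_n$ for some $c$ and all $n$. The class and its elements are called \emph{quasianalytic} if
\begin{equation}\label{qa}
\sum_{n\ge0}\frac{M_n}{(n+1)M_{n+1}}=\infty .
\end{equation}
Real analytic functions correspond to $M_n=1$. Our main result is the following.

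\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp}.
\begin{itemize}
\item[(i)] If $G$ is bounded from above and $V$ is quasianalytic near $0$, then for all sufficiently small $\tau>0$ we have $\dim\ker L_\tau=\rho$ and
\begin{equation}\label{main}
\mor(L_\cG)=-\mas(\Upsilon|_{[\tau,1]})+\alpha-\beta .
\end{equation}
\item[(ii)] If $G$ is bounded from above and $V$ is $C^{2k-1}$ near $0$, $k\ge1$, then for all sufficiently small $\tau>0$
\[
\alpha_k-\beta_k\le\mor(L_\cG)+\mas(\Upsilon|_{[\tau,1]})\le\alpha_k-\beta_{k+1}+\rho_{k+1}-\dim\ker L_\tau .
\]
If $\rho_{k+1}=0$, both inequalities are equalities.
\item[(iii)] If $G$ is not bounded from above, then $\mor(L_\cG)=\infty$ and $-\mas(\Upsilon|_{[\tau,1]})\to+\infty$ as $\tau\to0$.
\end{itemize}
\end{theorem}

The regularity assumption in (i) cannot be weakened within the Denjoy--Carleman scale, whatever correction term one proposes.

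\begin{theorem}\label{thm:sharp}
Let $\Om$ be as in Hypothesis \ref{hyp}, let $\cG$ be the Neumann plane, and let $(M_n)$ be a weight sequence for which \eqref{qa} fails. Then the corresponding class contains a potential for which $\mas(\Upsilon|_{[\tau,1]})$ has no limit as $\tau\to0$.
\end{theorem}

The first step, $k=1$, has an explicit form that needs only continuity of $V$ at $0$. Let $\cS_1$ be the space of constant functions in $\cQ$, and let $\fb_0=\fb|_{\cS_1}$. Let $\cS_2$ be the space of constants $p$ for which there is a harmonic $w\in H^1(\Om)$ with $(\gaD p,\gaN w)\in\cG$. Let $w_p$ be such a function with least Dirichlet integral. We will see that $\cS_2\subset\ker\fb_0$. Define
\[
\df(\cG)=\dim(\ker\fb_0/\cS_2),\qquad
\fv(p,q)=|\Om|\,\langle V(0)p,q\rangle_{\bbR^N}-\langle\nabla w_p,\nabla w_q\rangle_{L^2},\quad p,q\in\cS_2 .
\]

\begin{theorem}\label{thm:cont}
Assume Hypothesis \ref{hyp}, and let $G$ be bounded from above and $V$ continuous at $0$. If $\fv$ is nondegenerate, then for all sufficiently small $\tau>0$
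\begin{equation}\label{second}
\mor(L_\cG)=-\mas(\Upsilon|_{[\tau,1]})+n_+(\fb_0)+\df(\cG)+n_-(\fv).
\end{equation}
In general, the left side minus the right side lies in $[0,\dim\ker\fv]$ for small $\tau$.
\end{theorem}

We now compare these statements with those of \cite{CJLS}, using the numbering of its arXiv version.

{\bf (i)} In the Dirichlet-based case write $\Theta'=\sum_j\mu_j\langle\cdot,e_j\rangle e_j$, with $e_j$ orthonormal in $X$ and $\mu_j\ne0$. Then $\cS_1$ consists of the constants with $\gaD p=\sum c_je_j$ and $\sum c_j^2/|\mu_j|<\infty$, and $\fb_0(p,p)=\sum c_j^2/\mu_j$. If $\Theta'\le0$, then $\fb_0$ is negative definite and \eqref{second} is the index formula of \cite[Theorem 1.3]{CJLS}. Our theorems need no sign condition. The term $\df(\cG)$ does not occur in \cite{CJLS,HS}, and Example \ref{ex:def} shows that it can be nonzero.

{\bf (ii)} In the Neumann-based case $\cS_1$ contains all constants. Solvability of the Neumann problem gives $\cS_2=\ker\fb_0$, so $\df(\cG)=0$. Then \eqref{second} differs from \cite[Theorem 1.4]{CJLS} by the gradient term in $\fv$. This term is present in the expansion \cite[Lemma 6.7]{CJLS}, and its one-dimensional analogue appears in \cite{HS}. It is discarded in the last step of the proof in \cite{CJLS} on the ground that $\Theta$ annihilates $\ker\fb_0$. That is true for semidefinite $\Theta$ but not in general, and Example \ref{ex:robin} shows that the term is needed.

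{\bf (iii)} Theorem \ref{thm:main}(i) removes the nondegeneracy assumption for quasianalytic potentials. Theorem \ref{thm:sharp} shows that it cannot be removed for all continuous, or even all smooth, potentials.

For analytic Fredholm families, degenerate crossings are counted by partial signatures on Jordan chains \cite{GPP}, and Definition \ref{def:chain} is modeled on that idea. When $G$ is unbounded, however, the unbounded term of \eqref{form} carries the factor $t$. The limit $t\to0$ is then a singular perturbation, and the eigenvalues need not have power expansions. In Section \ref{sec:abs} we bound the index from both sides without expanding eigenvalues. As in Wigner's $2n+1$ rule, chains of length about $k$ give information of order $2k$. Related uses of finite chains occur in the theory of generalized Nevanlinna functions \cite{L86,BL}. The two bounds eventually differ by $\rho$, the number of independent formal solutions. Section \ref{sec:qa} closes this gap by showing that formal solutions force a true kernel. Section \ref{sec:sympl} contains the symplectic preliminaries, and Section \ref{sec:proofs} the proofs of the three theorems.

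{\bf Notations.} All spaces are real. For a symmetric form $\fg$ we write $\fg[u]=\fg(u,u)$, and $\ker\fg$ is its null space. The graph of an operator $\Lambda$ is $\gr(\Lambda)$, and $\cQ[z]$ is the space of polynomials with coefficients in $\cQ$. The letter $c$ denotes positive constants that may change from line to line but never depend on the order $n$ of a derivative or coefficient.

\section{A symplectic view of general boundary conditions}\label{sec:sympl}

This section reduces the problem to the computation of $\mor(L_\tau)$. In the semibounded case this is the homotopy argument of \cite{DJ11,CJLS,LS18}. We give the proofs because our assumptions on $\cG$ and $V$ are different.

We use the Maslov index of \cite{BF98,F}, with the conventions of \cite[Section 3]{CJLS}. It is defined for continuous paths of Lagrangian planes forming Fredholm pairs with $\cG$. It is additive under concatenation and invariant under homotopies with fixed endpoints. For a $C^1$ path the crossing form is $\omega(q,\dot q)$, where $q(s)$ is a curve in the moving plane that lies in $\cG$ at the crossing. Crossings with nondegenerate form are isolated. Such a crossing contributes $n_+-n_-$ in the interior, $-n_-$ at the initial point and $n_+$ at the final point. A Fredholm pair of Lagrangian planes with trivial intersection spans $\cH$, since the sum is closed and has trivial annihilator.

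\subsection{The path of Cauchy data}
Let $\Pi$ be the orthogonal projection of $H^1(\Om)$ onto $H^1_0(\Om)$. By the choice of norm on $X$, we have $\gaD\gaD^*=I$ and $\gaD^*\gaD=I-\Pi$. For a symmetric $W\in L^\infty(\Om)$ define the compact selfadjoint operator $C_W$ on $H^1(\Om)$ by $\langle C_Wu,v\rangle_{H^1}=\langle(W-1)u,v\rangle_{L^2}$. The weak solutions of $-\Delta u+Wu=0$ form the space $\cK(W)=\ker\big(\Pi(I+C_W)\big)$, and Green's formula reads
\begin{equation}\label{green}
(I+C_W)u=\gaD^*\gaN u,\qquad u\in\cK(W).
\end{equation}
Put $\Upsilon(W,t)=\tr_t\cK(W)$, so that $\Upsilon(t)=\Upsilon(V_t,t)$. The map $t\mapsto C_{V_t}$ is norm continuous, because $\|C_W-C_{W'}\|\le c\|W-W'\|_{L^d}$ and dilations are continuous in $L^d$.

\begin{lemma}\label{lem:path}
Let $\cG$ be any Lagrangian plane, written as in \eqref{rel}.
\begin{itemize}
\item[(i)] $\Upsilon(W,t)$ is Lagrangian and $\tr_t\colon\cK(W)\to\Upsilon(W,t)$ is an isomorphism. The plane depends continuously on $(C_W,t)$, and smoothly along smooth paths.
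\item[(ii)] $(\Upsilon(W,t),\cG)$ is a Fredholm pair if and only if $1/t\notin\Sp_{\rm ess}(G)$. The same criterion holds for $(\gr(t^{-1}I+K),\cG)$ when $K$ is compact.
\item[(iii)] The crossing form of $\lambda\mapsto\Upsilon(W-\lambda,t)$ at $\tr_tu$ is $-t^{-1}\|u\|_{L^2}^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The operator $u\mapsto(\Pi(I+C_W)u,\gaD u)$ from $H^1$ to $H_0^1\oplus X$ is a compact perturbation of a unitary operator. Hence $\Pi(I+C_W)$ has closed range and $\gaD\colon\cK(W)\to X$ is Fredholm. By unique continuation, a solution with zero Cauchy data vanishes \cite[Lemma 2.3]{CJLS}. So $\tr_t$ is injective on $\cK(W)$, and it has closed range. If $v\in H_0^1$ is orthogonal to the range of $\Pi(I+C_W)$, then $(I+C_W)v=0$, so $v$ is a solution with zero Cauchy data. Thus $\Pi(I+C_W)$ maps onto $H_0^1$, and its kernel varies as regularly as $C_W$. So does the image of this kernel under $u\mapsto(\gaD u,t^{-1}\gaD(I+C_W)u)$, which is $\Upsilon(W,t)$.

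It suffices to check the Lagrangian property for $t=1$. Isotropy follows from \eqref{green}. If $(f,g)$ annihilates $\Upsilon(W,1)$, then $(I+C_W)\gaD^*f-\gaD^*g$ is orthogonal to $\cK(W)$. It therefore equals $(I+C_W)v$ with $v\in H_0^1$, and $\gaD^*f-v$ is a solution with Cauchy data $(f,g)$.

(ii) On $X_0\oplus X_0^\perp$ let $\Phi_1=G(I+G^2)^{-1/2}\oplus I$ and $\Phi_2=(I+G^2)^{-1/2}\oplus0$. The map $\Phi(f,g)=\Phi_1f-\Phi_2g$ sends $\cH$ onto $X$ and has kernel $\cG$. A closed subspace therefore forms a Fredholm pair with $\cG$ exactly when the restriction of $\Phi$ to it is Fredholm. By \eqref{green}, $\Phi\tr_t$ differs on $\cK(W)$ from $(\Phi_1-t^{-1}\Phi_2)\gaD$ by a compact operator. Finally, $\Phi_1-t^{-1}\Phi_2=(G-t^{-1})(I+G^2)^{-1/2}\oplus I$ is Fredholm if and only if $1/t\notin\Sp_{\rm ess}(G)$. The argument for graphs is the same.

(iii) For a smooth curve $u_\lambda\in\cK(W-\lambda)$ we have $(-\Delta+W-\lambda)\dot u=u$. Hence
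\[
\omega(\tr_tu,\tr_t\dot u)=t^{-1}\big(\langle\Delta\dot u,u\rangle_{L^2}-\langle\Delta u,\dot u\rangle_{L^2}\big)=-t^{-1}\|u\|^2_{L^2}.\qedhere
\]
\end{proof}

\subsection{The associated operators and the Maslov index}

\begin{lemma}\label{lem:op}
Under Hypothesis \ref{hyp}, each $L_t$ is selfadjoint with compact resolvent. It is bounded from below if and only if $G$ is bounded from above. In that case it is the operator of the closed form \eqref{form}, and the lower bound is uniform in $t\in(0,1]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:path}(iii), crossings in $\lambda$ are isolated. So we can choose $W=V_t-\lambda$ with $\Upsilon(W,t)\dotplus\cG=\cH$. On the closed subspace $\cD=\{(u,g)\in H^1\times X:(\gaD u,g)\in\cG\}$ define
\[
\Psi(u,g)=(I+C_W)u-t\gaD^*g\in H^1 .
\]
This map is injective by \eqref{green}. To see that it is onto, let $y\in H^1$ and choose $u$ with $\Pi(I+C_W)u=\Pi y$. Then $y=(I+C_W)u-t\gaD^*g$ for some $g\in X$. Subtracting $(v,t^{-1}\gaN v)$ for a suitable $v\in\cK(W)$ moves $(u,g)$ into $\cD$ without changing $y$. Thus $\Psi$ is an isomorphism.

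Let $\iota\colon H^1\to L^2$ be the embedding. The equation $\Psi(u,g)=\iota^*h$ says that $u\in\dom(L_t)$, $g=t^{-1}\gaN u$ and $(L_t-\lambda)u=h$. So the symmetric operator $L_t-\lambda$ has a compact, everywhere defined inverse, which proves the first claim. Since $\iota^*$ has dense range, the pairs $(u,t^{-1}\gaN u)$ with $u\in\dom(L_t)$ are dense in $\cD$. If $L_t\ge-c$, it follows that $t\langle g,\gaD u\rangle\le c\|u\|^2_{H^1}$ on $\cD$. Taking $(u,g)=(\gaD^*f,Gf)$ shows that $G$ is bounded from above.

Conversely, let $G$ be bounded from above. By \eqref{adm}, $G\le\theta_0I+K$ with $0<\theta_0<1$ and $K$ of finite rank. Approximating the finitely many functionals in $K\gaD$ by elements of $\ran\iota^*$, we get $\fb[u]\le\theta\|u\|_{H^1}^2+c\|u\|_{L^2}^2$ with $\theta<1$. Hence
\[
\fl_t[u]\ge(1-\theta)\|u\|_{H^1}^2-c\|u\|^2_{L^2}
\]
uniformly in $t$. As $\fb$ is closed in $H^1$, the form $\fl_t$ is closed in $L^2$. By Green's formula, $\fl_t(u,\cdot)=\langle h,\cdot\rangle_{L^2}$ on $\cQ\supset H_0^1$ exactly when $-\Delta u+V_tu=h$ and $\langle\gaN u,\gaD v\rangle=t\fb(u,v)$ for all $v\in\cQ$. By the representation theorem \cite[Theorem VI.2.1]{K}, the last condition means that $\tr_tu\in\cG$.
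\end{proof}

\begin{proposition}\label{prop:box}
Assume Hypothesis \ref{hyp}. If $G$ is bounded from above, then
\begin{equation}\label{box}
\mor(L_\cG)=-\mas(\Upsilon|_{[\tau,1]})+\mor(L_\tau),\qquad 0<\tau\le1 .
\end{equation}
Otherwise $\mor(L_\cG)=\infty$ and $-\mas(\Upsilon|_{[\tau,1]})\to+\infty$ as $\tau\to0$.
\end{proposition}

\begin{proof}
In the first case apply homotopy invariance to $\Upsilon(V_t-\lambda,t)$ on $[\lambda_0,0]\times[\tau,1]$, where $\lambda_0<0$ lies below the spectra of all $L_t$. The side $\lambda=\lambda_0$ has no crossings. By Lemma \ref{lem:path}(iii), the path with $t$ fixed and $\lambda$ increasing has index $-\mor(L_t)$. This gives \eqref{box}.

In the second case $\mor(L_\cG)=\infty$ by Lemma \ref{lem:op}. For small $t$, say $t\le t_0$, the Dirichlet problem is uniquely solvable. So $\Upsilon(t)=\gr(t^{-1}\Lambda_t)$, where $\Lambda_t$ is norm continuous and $\Lambda_t-I$ is compact. Let $E$ be the orthogonal projection in $X$ onto the constants. We have $\langle\Lambda_t\gaD u,\gaD u\rangle=\|\nabla u\|^2_{L^2}+\langle V_tu,u\rangle_{L^2}$ on $\cK(V_t)$. After decreasing $t_0$, Poincar\'e's inequality therefore gives $\Lambda_t+E\ge2\varepsilon I$ with a fixed $\varepsilon\in(0,1/2)$.

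Let $\cO$ be the convex set of selfadjoint operators $\sigma I+K$ with $\sigma\ge1$ and $K$ compact. For $\Lambda,\Lambda'\in\cO$ let $\mu(\Lambda,\Lambda')$ be the Maslov index of the graphs along any path in $\cO$ from $\Lambda$ to $\Lambda'$. On the segment the crossing form is that of $\Lambda'-\Lambda$, so $\mu(\Lambda,\Lambda')\ge0$ when $\Lambda'-\Lambda$ is positive definite.

For $\tau<\min(\varepsilon,t_0)$ choose $\eta\in(0,\varepsilon)$ so that the graph of $\Lambda=\tau^{-1}(\Lambda_\tau-\eta I)$ is transversal to $\cG$. This is possible because crossings in $\eta$ are isolated. Put $\Lambda'=\Lambda+\tau^{-1}E$. For each $y\in X$ there is a unique $f=Zy$ with $(f,\Lambda f+y)\in\cG$. A crossing vector $f\neq0$ of the path $\Lambda+sE$ satisfies $f=sZEf$, and in particular $Ef\ne0$. So these crossings are positive and have total multiplicity at most $N$, whence $\mu(\Lambda,\Lambda')\le N$. Therefore
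\begin{align*}
\mu(I,\tau^{-1}\Lambda_\tau)&=\mu(I,\tau^{-1}\varepsilon I)+\mu(\tau^{-1}\varepsilon I,\Lambda')-\mu(\Lambda,\Lambda')+\mu(\Lambda,\tau^{-1}\Lambda_\tau)\\
&\ge\#\{\text{eigenvalues of $G$ in }(1,\varepsilon/\tau]\}-N .
\end{align*}
The right side tends to $+\infty$. The left side differs from $-\mas(\Upsilon|_{[\tau,1]})$ by a number independent of $\tau$.
\end{proof}

\section{An abstract singular perturbation result}\label{sec:abs}

In this section and the next, $Y$ is a Hilbert space and $P$ is an orthogonal projection of finite rank $r$. The operator $A$ is selfadjoint and bounded from below, with closed form $\fa$ and form domain $\cQ$. We consider
\[
T(t)=I-P+tA+B(t),\qquad t\downarrow0,
\]
where $B(t)$ is bounded and selfadjoint with $\|B(t)\|=O(t^2)$. Put $T_0=I-P$ and $T_1=A$, and let $T_2,T_3,\dots$ be the Taylor coefficients of $B$ at $0$, as far as they exist. We write $\fl_t$ and $\ft_j$ for the forms of $T(t)$ and $T_j$, and we use Definition \ref{def:chain} in this setting.

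Only $\ft_1$ is unbounded. Hence \eqref{chain} makes sense for $u_n\in Y$, and it says that
\begin{equation}\label{chainop}
u_{n-1}\in\dom(A)\quad\text{and}\quad\sum_{i=0}^nT_{n-i}u_i=0,
\end{equation}
where $u_{-1}=0$. This determines $u_n$ from the previous coefficients up to an element of $\ran P$. Let $\cC_k$ be the space of polynomials in $\cJ_k$ of degree less than $k$. It has dimension at most $kr$, and the kernel of $u\mapsto u_0$ on $\cC_{k+1}$ is $z\cC_k$. Thus
\begin{equation}\label{dims}
\cJ_k=\cC_k\dotplus z^k\cQ[z],\qquad\dim\cC_{k+1}=\dim\cC_k+\rho_{k+1}.
\end{equation}
With $\fh_{-1}=0$, the definitions also give
\begin{equation}\label{rules}
\fh_n(zu,v)=\fh_{n-1}(u,v);\qquad \fh_n(u,z^lv)=0\ \text{ if }u\in\cJ_k\text{ and }n<k+l .
\end{equation}

\subsection{Reduction to finite dimensions}
For small $t$ we have $T(t)+P\ge1/2$. Define
\[
R(t)=(T(t)+P)^{-1},\qquad F(t)=\big(P-PR(t)P\big)\big|_{\ran P}.
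\]
The operator $R(t)^{1/2}$ maps $Y$ bijectively onto $\cQ$ and transforms $\fl_t$ into the form of $I-R(t)^{1/2}PR(t)^{1/2}$. The nonzero eigenvalues of $R(t)^{1/2}PR(t)^{1/2}$ and $PR(t)P$ agree, with multiplicities. This yields the Birman--Schwinger relations
\begin{equation}\label{BS}
n_-(\fl_t)=n_-(F(t)),\qquad\dim\ker\fl_t=\dim\ker F(t).
\end{equation}
We also need two facts from linear algebra.

\begin{lemma}\label{lem:alg}
Let $\cE$ be a finite-dimensional space.
\begin{itemize}
\item[(i)] Let $\fg_0,\dots,\fg_n$ be symmetric forms on $\cE$, and let $\fg_{-1}=0$. Suppose that $\fg_j(Su,v)=\fg_{j-1}(u,v)$ for $0\le j\le n$, with $S$ nilpotent. Then $\sum_{j=0}^nt^j\fg_j$ has the same inertia as $\fg_n$ for every $t>0$.
\item[(ii)] Let $\fg^s$ be quadratic forms that increase as $s\downarrow0$. Suppose that they converge to a form $\fg$ on a subspace $\cE_0$, and to $+\infty$ at every point outside $\cE_0$. Then $n_+(\fg^s)\ge n_+(\fg)+\codim\cE_0$ for small $s$.
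\end{itemize}
\end{lemma}

\begin{proof}
(i) The symmetric forms $\sum_{i=0}^n\sigma^i\fg_{n-i}=\fg_n((I-\sigma S)^{-1}\cdot,\cdot)$ depend continuously on $\sigma\in\bbR$ and have constant rank. Hence they have constant inertia. Compare $\sigma=0$ with $\sigma=1/t$.

(ii) Let $\cU$ be the sum of a maximal positive subspace of $\fg$ and a complement of $\cE_0$. The open sets $\{\fg^s>0\}$ increase and cover the unit sphere of $\cU$. By compactness, one of them contains it.
\end{proof}

Fix $k\ge1$. Let $\cZ$ be the space of polynomials $u=u'+z^ku_k$, with $u'\in\cC_k$ and $u_k\in Y$, that satisfy \eqref{chainop} for $n=k$. Let $\cZ'=\{u':u\in\cZ\}$. Then
\begin{equation}\label{Z}
\dim\cZ=\dim\cZ'+r,\qquad \cC_{k+1}=\{u\in\cZ:u_k\in\cQ\}.
\end{equation}
For $u\in\cZ$ the coefficients $u_0,\dots,u_{k-1}$ lie in $\dom(A)$. So $\fh_0,\dots,\fh_{2k}$ are defined on $\cZ$: in each term containing $\ft_1$ we let $A$ act on a coefficient of index less than $k$.

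\begin{lemma}\label{lem:alpha}
We have $\beta_k=n_+(\fh_{2k-1}|_{\cC_k})$ and $\alpha_k=n_-(\fh_{2k}|_\cZ)+\dim\cC_k-\dim\cZ'$.
\end{lemma}

\begin{proof}
The first identity follows from \eqref{dims} and \eqref{rules}. By \eqref{rules}, the coefficients of index greater than $k$ do not affect $\fh_{2k}$ on $\cJ_k$. For $u'\in\cC_k$ and $w\in\cQ$,
\[
\fh_{2k}[u'+z^kw]=\fh_{2k}[u']+2\ell(w)+\|T_0w\|^2,\qquad\ell(w)=\sum_{i<k}\ft_{k-i}(u_i,w).
\]
Let $m(u')$ be the infimum over $w\in\cQ$. It is finite if and only if $|\ell(w)|\le c\|T_0w\|$. This holds if and only if $\ell=-\langle T_0u_k,\cdot\rangle$ for some $u_k\in Y$, that is, $u'\in\cZ'$. In that case, since $\cQ$ is dense,
\begin{equation}\label{h2k}
m(u')=\fh_{2k}[u']-\|T_0u_k\|^2=\fh_{2k}[u'+z^ku_k].
\end{equation}
A negative subspace of $\cJ_k$ projects injectively into $\cC_k$, and $m<0$ on the nonzero elements of its image. Intersecting the image with $\cZ'$ proves the inequality ``$\le$''.

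For the converse let $\|\cdot\|_\cQ$ be the Hilbert norm of the form domain, and put
\[
m^s[u']=\min_{w\in\cQ}\big(\fh_{2k}[u'+z^kw]+s\|w\|_\cQ^2\big),\qquad s>0.
\]
The minimizer is linear in $u'$. So $m^s$ is a quadratic form and $n_-(m^s)\le\alpha_k$. Since $m^s\downarrow m$ as $s\downarrow0$, Lemma \ref{lem:alg}(ii) applied to $-m^s$ proves ``$\ge$''.
\end{proof}

\subsection{Two-sided bounds for the index}

\begin{proposition}\label{prop:bounds}
If $B(t)=\sum_{j=2}^{2k+1}t^jT_j+o(t^{2k+1})$ in norm, then for small $t>0$
\[
\alpha_k-\beta_k\le n_-(\fl_t),\qquad n_-(\fl_t)+\dim\ker\fl_t\le\alpha_k-\beta_{k+1}+\rho_{k+1}.
\]
\end{proposition}

\begin{proof}
All remainders below are uniform on bounded subsets of the finite-dimensional spaces involved.

{\em Step 1. The lower bound.} Let $\cU\subset\cJ_k$ be a negative subspace for $\fh_{2k}$ of dimension $\alpha_k$. For $u\in\cU$,
\[
\fl_t[u(t)]=\sum_{j<2k}t^j\fh_j[u]+t^{2k}\big(\fh_{2k}[u]+o(1)\big).
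\]
By \eqref{rules}, the sum depends only on the component of $u$ in $\cC_k$. Apply Lemma \ref{lem:alg}(i) on $\cC_k$, with $S$ the multiplication by $z$ modulo $z^k$. It shows that the sum has $\beta_k$ positive squares there. So the sum is nonpositive on a $t$-dependent subspace of $\cU$ of codimension at most $\beta_k$. For small $t$ we get $\fl_t[u(t)]<0$ for every nonzero $u$ in that subspace. Hence $n_-(\fl_t)\ge\alpha_k-\beta_k$.

{\em Step 2. An expansion of $F$.} Let $v\in\dom(A)$ and $q\in\ran P$, and put $p=Pv+q$ and $e=q-T(t)v$. Then $p=(T(t)+P)v+e$, and expanding $\langle R(t)p,p\rangle$ gives
\begin{equation}\label{dual}
\langle F(t)p,p\rangle=\fl_t[v]+\|q\|^2-\langle R(t)e,e\rangle .
\end{equation}
For $u\in\cZ$ take $v=u'(t)$ and $q=t^kPu_k$, so that $p=Pu(t)$. By \eqref{chainop},
\[
T(t)u'(t)=-t^kT_0u_k+t^{k+1}y+o(t^{k+1}),\qquad y=\sum_{i<k}T_{k+1-i}u_i .
\]
Therefore $e=t^k(u_k-ty+o(t))$. Now $R(t)=(I+tA)^{-1}+O(t^2)$ in norm, and $(I+tA)^{-1}\to I$ strongly. With $\fa_t[w]=\langle A(I+tA)^{-1}w,w\rangle$ we obtain
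\[
\langle R(t)e,e\rangle=t^{2k}\big(\|u_k\|^2-t\fa_t[u_k]-2t\langle y,u_k\rangle+o(t)\big).
\]
We insert this in \eqref{dual}, and use \eqref{h2k} and the equality $\fh_j[u]=\fh_j[u']$ for $j<2k$. The result is
\begin{equation}\label{Fexp}
\begin{split}
\langle F(t)Pu(t),Pu(t)\rangle&=\sum_{j\le2k}t^j\fh_j[u]+t^{2k+1}\big(\fg^t[u]+o(1)\big),\\
\fg^t[u]&=\fh_{2k+1}[u']+2\langle y,u_k\rangle+\fa_t[u_k].
\end{split}
\end{equation}

{\em Step 3. The upper bound.} By the spectral theorem, $\fa_t[w]$ increases as $t\downarrow0$. Its limit is $\fa[w]$ for $w\in\cQ$, and $+\infty$ otherwise. So $\fg^t$ increases to $\fh_{2k+1}$ on $\cC_{k+1}$, and to $+\infty$ on the rest of $\cZ$. By Lemma \ref{lem:alg}(ii), there is a fixed subspace $\cU\subset\cZ$ of dimension $\beta_{k+1}+\dim\cZ-\dim\cC_{k+1}$ on which $\fg^t$ is uniformly positive for small $t$.

The map $Su=zu'$ is nilpotent on $\cZ$. For $u,v\in\cZ$ and $j\le2k$, the difference $\fh_{j-1}(u,v)-\fh_j(Su,v)$ equals $\langle u_k,\sum_{i\le n}T_{n-i}v_i\rangle$ with $n=j-1-k<k$. It vanishes by \eqref{chainop}. By Lemma \ref{lem:alg}(i), the sum in \eqref{Fexp} is then nonnegative on a subspace of $\cU$ of codimension at most $n_-(\fh_{2k}|_\cZ)$. On that subspace the left side of \eqref{Fexp} is positive definite for small $t$. Using Lemma \ref{lem:alpha}, \eqref{dims} and \eqref{Z}, we find
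\[
n_+(F(t))\ge\beta_{k+1}+\dim\cZ-\dim\cC_{k+1}-n_-(\fh_{2k}|_\cZ)=r-(\alpha_k-\beta_{k+1}+\rho_{k+1}).
\]
The upper bound now follows from \eqref{BS}.
\end{proof}

Suppose now that all $T_j$ exist. The spaces $\cE_k=\{u_0:u\in\cJ_k\}\subset\ran P$ decrease. So they stabilize at a space $\cE_\infty$, whose dimension is $\rho$.

\begin{lemma}\label{lem:stab}
If $\rho_{k+1}=\rho$, then $\alpha_{k+1}=\alpha_k$ and $\beta_{k+1}=\beta_k$. Consequently, for small $t>0$,
\begin{equation}\label{gap}
\alpha-\beta\le n_-(\fl_t)\le\alpha-\beta+\rho-\dim\ker\fl_t .
\end{equation}
\end{lemma}

\begin{proof}
Since $\cE_{k+1}=\cE_{2k+3}$, we have $\cJ_{k+1}=\cJ_{2k+3}+z\cJ_k$. By \eqref{rules}, $\fh_n[v+zu]=\fh_{n-2}[u]$ for $v\in\cJ_{2k+3}$ and $n=2k+1,2k+2$. This proves the first claim. Proposition \ref{prop:bounds} with $k$ large gives \eqref{gap}.
\end{proof}

\section{Formal solutions and quasianalyticity}\label{sec:qa}

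The following result turns \eqref{gap} into an equality.

\begin{proposition}\label{prop:qa}
Let $B$ be smooth on $[0,t_0]$, with $\|B^{(n)}(t)\|\le c^{n+1}n!M_n$ for a weight sequence satisfying \eqref{qa}. Then $\dim\ker\fl_t\ge\rho$ for all small $t>0$.
\end{proposition}

We keep these assumptions throughout the section. For any weight sequence, $M_n^{1/n}$ is nondecreasing and
\[
M_iM_j\le M_{i+j}\le(M_{2i}M_{2j})^{1/2}.
\]

\subsection{Growth of formal solutions}
A \emph{formal solution} is a formal power series $\sum u_nz^n$ that satisfies \eqref{chainop} for every $n$. Each step of this recursion applies the unbounded operator $A$, so the recursion alone gives no bound on $u_n$. The bound comes from the symmetry of $A$.

Let $P_\infty$ be the orthogonal projection onto $\cE_\infty$. Fix $m\ge1$ with $\cE_m=\cE_\infty$, and put $K_n=(M_{2n+2m}/M_{2m})^{1/2}$. This is a weight sequence, and $K_n\ge M_n$.

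\begin{lemma}\label{lem:growth}
For each $p\in\cE_\infty$ there is a formal solution, depending linearly on $p$, such that $u_0=p$, $P_\infty u_n=0$ for $n\ge1$, and $\|u_n\|\le c^{n}K_n\|p\|$.
\end{lemma}

\begin{proof}
{\em Step 1. Existence.} For fixed $n$, the truncations of the spaces $\cJ_k$, $k\ge n$, to degree less than $n$ are decreasing subspaces of $\cC_n$. They stabilize at a space $\cC_n^\infty$. Truncation maps $\cC_{n+1}^\infty$ onto $\cC_n^\infty$, and $\cC_1^\infty=\cE_\infty$. Hence every $p\in\cE_\infty$ is the constant term of a formal solution. Subtracting $z^n$ times a formal solution, successively for $n=1,2,\dots$, we achieve $P_\infty u_n=0$. We do this for a basis of $\cE_\infty$ and extend linearly.

{\em Step 2. An identity without $A$.} Split any formal solution as $u=u'+u''$, where $u'$ contains the terms of degree less than $n$. Since $\fh_{2n}(u,\cdot)=0$, we have $\fh_{2n}[u'']=\fh_{2n}[u']$. That is,
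\[
\|T_0u_n\|^2=\sum_{i,j=1}^n\langle T_{i+j}u_{n-i},u_{n-j}\rangle .
\]
Put $a_i=b^iM_{2i}^{1/2}$, with $b\ge1$ so large that $\|T_{i+j}\|\le a_ia_j$ whenever $i,j\ge0$ and $i+j\ge2$. Then
\begin{equation}\label{T0}
\|T_0u_n\|\le\sum_{i=1}^na_i\|u_{n-i}\| .
\end{equation}

{\em Step 3. The component in $\ran P$.} Let $\cM$ be the set of sequences
\[
x=(x_0,x_1,\dots)=(u_n,u_{n-1},\dots,u_0,0,\dots),
\]
where $u$ is a formal solution and $n\ge0$. This is a linear space, because $zu$ is a formal solution whenever $u$ is. For $l\ge0$ let $\cM_l$ be its closure in the space of sequences with finite norm $\|x\|_l=\sum_ia_{i+l}\|x_i\|$. The shift $Sx=(x_1,x_2,\dots)$ maps $\cM$ onto itself, and \eqref{T0} gives
\[
\|x\|_l=a_l\|x_0\|+\|Sx\|_{l+1}\le a_l\|Px_0\|+(a_l+1)\|Sx\|_{l+1}.
\]
Since $P$ has finite rank, the bounded operator $S\colon\cM_l\to\cM_{l+1}$ has closed range. Its range is also dense, so it is onto.

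Every $x\in\cM$ satisfies
\begin{equation}\label{seq}
x_{j+1}\in\dom(A),\qquad T_0x_j+Ax_{j+1}+\sum_{i\ge2}T_ix_{j+i}=0,\qquad j\ge0 .
\end{equation}
Since $A$ is closed and $\|T_i\|\le a_i$ for $i\geq2$, the same holds for every $x\in\cM_0$. Suppose that $(q,0,0,\dots)\in\cM_m$. By surjectivity, it equals $S^mx$ for some $x\in\cM_0$. By \eqref{seq}, $\sum_{j<m}x_{m-j}z^j\in\cJ_m$, and so $q=x_m\in\cE_m=\cE_\infty$. Thus every element of the kernel of $S$ in $\cM_m$ has the form $(q,0,0,\dots)$ with $q\in\cE_\infty$. The open mapping theorem now yields
\begin{equation}\label{open}
\|(I-P_\infty)x_0\|\le c\|Sx\|_{m+1},\qquad x\in\cM_m .
\end{equation}

{\em Step 4. Conclusion.} We have $a_{i+m}=a_mb^iK_i$. For the solutions of Step 1, \eqref{open} therefore reads $\|u_n\|\le c\sum_{i=1}^nb^iK_i\|u_{n-i}\|$ for $n\ge1$. Since $K_iK_{n-i}\le K_n$, induction gives $\|u_n\|\le(1+c)^nb^nK_n\|p\|$.
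\end{proof}

\subsection{Vanishing of minors}
The matrix $F(t)$ need not be differentiable at $t=0$. We show that its minors of the relevant order are nevertheless quasianalytic up to $0$.

\begin{proof}[Proof of Proposition \ref{prop:qa}]
Assume $\rho\ge1$. Let $\phi(t)$ be any minor of order $r-\rho+1$ of $F(t)$ in a fixed orthonormal basis. By \eqref{BS}, it suffices to show that $\phi(t)=0$ for small $t$. We decrease $t_0$ so that $t_0\le1$ and $T(t)+P\ge1/2$ on $(0,t_0]$.

{\em Step 1. Flatness.} Let $p\in\cE_\infty$ and $n\ge1$, and put $v=\sum_{j<n}t^ju_j$, with $u$ from Lemma \ref{lem:growth}. By \eqref{chainop},
\[
T(t)v=-t^nT_0u_n+\sum_{j<n}t^j\Big(B(t)-\sum_{i=2}^{n-j}t^iT_i\Big)u_j .
\]
By Taylor's formula, the operator in parentheses has norm at most $2c^{n-j+1}M_{n-j}t^{n-j}$. Hence $\|T(t)v\|\le c^{n+1}K_nt^n\|p\|$. Moreover $F(t)Pv=PR(t)T(t)v$, and $\|Pv\|\ge\|P_\infty v\|=\|p\|$. So $F(t)$ has $\rho$ singular values not exceeding $c^{n+1}K_nt^n$. Since $F$ is bounded,
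\begin{equation}\label{flat}
|\phi(t)|\le c^{n+1}K_nt^n,\qquad n\ge0,\quad0<t\le t_0 .
\end{equation}

{\em Step 2. Derivatives for $t>0$.} We have $R(t+s)=R(t)(I+D(s))^{-1}$, where
\[
D(s)=\big(sA+B(t+s)-B(t)\big)R(t).
\]
The operator $tAR(t)=I-(I+B(t))R(t)$ is uniformly bounded. Put $\sigma=\max(1/t,M_n^{1/n})$. Then $D(0)=0$, and for $1\le j\le n$ the $j$th Taylor coefficient of $D$ at $0$ has norm at most $(c\sigma)^j$. The Neumann series bounds the $j$th coefficient of $(I+D)^{-1}$ by $(2c\sigma)^j$. Since $\phi$ is a fixed polynomial in the entries of $F$, it follows that
\begin{equation}\label{der}
|\phi^{(n)}(t)|\le c^{n+1}n!\max(t^{-n},M_n),\qquad0<t\le t_0 .
\end{equation}

{\em Step 3. Interpolation.} We claim that
\begin{equation}\label{unif}
|\phi^{(n)}(t)|\le c^{n+1}n!K_{2n}^{1/2},\qquad0<t\le t_0/2 .
\end{equation}
If $t^{2n}K_{2n}\ge1$, this follows from \eqref{der}, because $M_n\le K_n\le K_{2n}^{1/2}$. Otherwise we argue as in the Cartan--Gorny inequality. Let $h=t^2K_{2n}^{1/(2n)}<t$, and let $\pi$ be the Taylor polynomial of degree $2n-1$ of $s\mapsto\phi(t+hs)$ at $0$. We use \eqref{flat} and \eqref{der} of order $2n$ on $[t,2t]$, noting that $M_{2n}\le K_{2n}<t^{-2n}$. They give
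\[
\sup_{[0,1]}|\pi|\le c^{n+1}\big(K_{2n}t^{2n}+h^{2n}t^{-2n}\big)=2c^{n+1}K_{2n}^{1/2}h^n .
\]
By Bernstein's growth lemma and Cauchy's estimate, the coefficients of a polynomial of degree less than $2n$ are at most $c^n$ times its supremum on $[0,1]$. The $n$th coefficient of $\pi$ is $\phi^{(n)}(t)h^n/n!$, so \eqref{unif} follows.

{\em Step 4. Conclusion.} By \eqref{unif}, $\phi$ extends smoothly to $[0,t_0/2]$, and by \eqref{flat} all its derivatives vanish at $0$. It lies in the class of the weight sequence $\widetilde M_n=K_{2n}^{1/2}=(M_{4n+2m}/M_{2m})^{1/4}$. With $j=4n+2m+3$, log-convexity gives
\[
\frac{\widetilde M_n}{(n+1)\widetilde M_{n+1}}\ge\frac{M_j}{(j+1)M_{j+1}} .
\]
The terms of \eqref{qa} are nonincreasing, so their sum along any arithmetic progression diverges. Thus $\widetilde M$ satisfies \eqref{qa}. By the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{H}, a function in such a class that is flat at a point vanishes identically. Hence $\phi=0$ on $[0,t_0/2]$.
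\end{proof}

\section{The proofs of the main results}\label{sec:proofs}

\subsection{The general formula}
Let $G$ be bounded from above, and let $Y$ be the closure of $\cQ$ in $H^1(\Om)$. Let $P$ be the $L^2$-orthogonal projection onto the constants that belong to $Y$. We give $Y$ the scalar product
\[
\langle u,v\rangle=\langle\nabla u,\nabla v\rangle_{L^2}+\langle Pu,Pv\rangle_{L^2}.
\]
By Rellich's theorem its norm is equivalent to the $H^1$ norm. In this scalar product $P$ is an orthogonal projection, $\ft_0$ is the form of $I-P$, and $\fa=-\fb$ is densely defined, closed and bounded from below. Define $B(t)$ by $\langle B(t)u,v\rangle=\langle V_tu,v\rangle_{L^2}$. Then \eqref{form} is the form of the operator $T(t)$ of Section \ref{sec:abs}. By Lemma \ref{lem:op} and the min-max principle,
\begin{equation}\label{ident}
\mor(L_t)=n_-(\fl_t),\qquad\ker L_t=\ker\fl_t .
\end{equation}

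\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Differentiating $t^2V(tx)$ in $t$ shows that $B$ satisfies the assumptions of Proposition \ref{prop:qa} on a small interval. That proposition and \eqref{gap} give $n_-(\fl_\tau)=\alpha-\beta$ and $\dim\ker\fl_\tau=\rho$. Now use \eqref{ident} and \eqref{box}.

(ii) Here $B(t)$ has an expansion of order $2k+1$, so the inequalities follow from Proposition \ref{prop:bounds}, \eqref{ident} and \eqref{box}. If $\rho_{k+1}=0$, then $\cJ_{k+1}=z\cJ_k$. Hence $\beta_{k+1}=\beta_k$, which forces equality.

(iii) This is part of Proposition \ref{prop:box}.
\end{proof}

\subsection{Continuous potentials}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Let $p$ be constant and $w\in H^1(\Om)$. By Green's formula, $w$ is harmonic with $(\gaD p,\gaN w)\in\cG$ if and only if $p\in\cS_1$ and
\begin{equation}\label{wp}
\langle\nabla w,\nabla v\rangle_{L^2}=\fb(p,v)\quad\text{for all }v\in\cQ .
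\end{equation}
Taking $v\in\cS_1$ shows that $\cS_2\subset\ker\fb_0$. Projecting $\nabla w$ onto the closed subspace $\nabla Y$ of $L^2$ preserves \eqref{wp}, and \eqref{wp} determines this projection. So the solutions in $Y$ have least Dirichlet integral, and their common gradient $\nabla w_p$ is linear in $p$.

Suppose first that $V$ is constant and $\fv$ is nondegenerate. For $k=1$ we have $\cC_1=\cS_1$ and $\cZ'=\cS_2$. By \eqref{h2k}, $\fh_2[p+zw]=\fv[p]$ on $\cZ$. Lemma \ref{lem:alpha} gives $\beta_1=n_-(\fb_0)$ and $\alpha_1=n_-(\fv)+\dim\cS_1-\dim\cS_2$. Hence
\[
\alpha_1-\beta_1=n_+(\fb_0)+\df(\cG)+n_-(\fv).
\]
By Theorem \ref{thm:main}(ii), it remains to show that $\beta_2\ge\beta_1+\rho_2$. For $p+zw\in\cC_2$ and $q\in\cS_2$, equation \eqref{wp} gives
\[
\fh_3(p+zw,zq)=\ft_2(p,q)-\fb(w,q)=\fv(p,q).
\]
This pairing has rank $\rho_2$. So there is a subspace $\cN\subset\cS_2$ of dimension $\rho_2$ such that $z\cN$ meets $\ker(\fh_3|_{\cC_2})$ trivially. Let $\cU\subset\cS_1$ be a maximal negative subspace of $\fb_0$. Since $\fh_3[zq]=-\fb_0[q]$, the form $\fh_3$ is nonnegative on $z(\cU\dotplus\cN)$ and vanishes there only on $z\cN$. A nonnegative subspace that meets the kernel of a form trivially has dimension at most $n_+$. Thus $\beta_2\ge\beta_1+\rho_2$.

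In general, fix $\varepsilon>0$ so small that the forms $\fv^\pm$ of the constant potentials $V(0)\pm\varepsilon I$ are nondegenerate, with $n_-(\fv^+)=n_-(\fv)$ and $n_-(\fv^-)=n_-(\fv)+\dim\ker\fv$. For small $\tau$ the corresponding forms \eqref{form} satisfy $\fl^-_\tau\le\fl_\tau\le\fl^+_\tau$. So $n_-(\fl_\tau^+)\le\mor(L_\tau)\le n_-(\fl_\tau^-)$. The theorem follows from the constant case and \eqref{box}.
\end{proof}

\begin{example}\label{ex:def}
Let $N=1$. Choose an orthonormal sequence $(e_j)_{j\ge0}$ in $X$ with $\gaD1=a\sum_j2^{-j}e_j$ for some $a>0$. Let $\Theta'=\sum\mu_j\langle\cdot,e_j\rangle e_j$, where $\mu_0=1$ and $\mu_j=-2^{-j}$ for $j\ge1$. For the resulting Dirichlet-based plane, $1\in\cS_1$ and $\fb_0[1]=a^2(1-\sum_{j\ge1}2^{-j})=0$. On the other hand $\gaD1\notin\ran\Theta'$, so $\cS_2=\{0\}$ and $\df(\cG)=1$. Hence, for every continuous potential, $\mor(L_\cG)=-\mas(\Upsilon|_{[\tau,1]})+1$ for small $\tau$.
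\end{example}

\begin{example}\label{ex:robin}
Let $N=1$ and $V=1/2$. Let $\Theta$ be multiplication by the first component $\nu_1$ of the outer normal, viewed as a map into $H^{-1/2}(\dOm)$. Then $\fb_0=0$ and $V(0)>0$, so the formula stated in \cite[Theorem 1.4]{CJLS} has correction term $0$. However, $u=e^{\tau x_1}$ satisfies $\gaN u=\tau\nu_1\gaD u$ and $L_\tau u=-\frac12\tau^2u$. By \eqref{box}, the correction term is at least $1$ for every $\tau$. In \eqref{second} we have $w_1=x_1$ and $\fv[1]=-|\Om|/2$, which gives the value $1$.
\end{example}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $m_n=n!M_n$, so that $\sum m_{n-1}/m_n<\infty$. We use the following fact \cite[Theorem 1.3.5]{H}. For a positive, nonincreasing, summable sequence $(s_n)$ there is a smooth $\chi\ge0$ with integral $1$ and support in $[0,\sum s_n]$ such that $|\chi^{(n)}|\le2^n/(s_0\cdots s_n)$. Take $s_0=\eta$ and $s_n=\min(\eta,m_{n-1}/m_n)$. Then $|\chi^{(n)}|\le c_\eta2^nm_n$, and the support shrinks to a point as $\eta\to0$. Forming tensor products, translating and normalizing, we find in any ball a nonzero $\psi\ge0$ with compact support whose derivatives of order $n$ are bounded by $2^nm_n$.

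Let $t_j=2^{-j}$, and choose such a function $\psi_j$ supported in $t_j\Om\setminus t_{j+1}\overline\Om$. For any $\varepsilon_j>0$, the lowest Neumann eigenvalue $\lambda_j$ of the scalar operator $-\Delta+(-1)^j\varepsilon_j\psi_j$ on $t_j\Om$ is nonzero and has sign $(-1)^j$. Choose the $\varepsilon_j$ inductively so that $\sum_{i>j}\varepsilon_i<|\lambda_j|$ for every $j$. Then
\[
V=\sum_{j\ge0}(-1)^j\varepsilon_j\psi_jI_N
\]
belongs to the given class. On $t_j\Om$ the terms with $i<j$ vanish, and those with $i>j$ have total supremum norm less than $|\lambda_j|$. Hence $\mor(L_{t_j})=0$ for even $j$, and $\mor(L_{t_j})\ge N$ for odd $j$. By \eqref{box}, the Maslov index has no limit.
\end{proof}

\end{document}
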